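# Genus-one-corrected black holes to all orders in the threshold correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the equations of motion of the heterotic effective action with gauge coupling $e^{-\phi}+\Delta$ without expanding in the threshold correction $\Delta$. The spherical magnetic black holes are given by explicit power series which converge from the horizon to infinity. They exist, and are unique, exactly when their entropy exceeds a minimal value $S_0$. For $\Delta>0$ we find $S_0=\pi\Delta P^2$. For $\Delta<0$ there is no extremal solution, and at weak coupling $S_0\simeq\pi s_*|\Delta|P^2$ with $1.25\le s_*<1.4$. The minimal mass contains a term $\Delta\ln|\Delta|$. Extremal dyonic and electric solutions exist for both signs of $\Delta$. Without spherical symmetry, and for moduli-dependent thresholds, we prove that the string-frame area of a static magnetic horizon is at least $4\pi P^2$. We discuss the consequences for the correspondence principle.

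## 1. Introduction

String loops change the way the dilaton couples to gauge fields [1]. The change matters most for magnetic black holes, because at tree level [2] the string coupling at their horizon diverges in the extremal limit.

In paper [3] loop-corrected gauge couplings were studied in flat space-time. In paper [4] the electric black hole was found to first order in a constant threshold correction $\Delta$. In paper [5] Iofa and Pando Zayas treated the magnetic black hole to first order in $\Delta<0$. They obtained a horizon with entropy $S\propto|\Delta|P^2\ln(1/|\Delta|)$ and a string coupling that decreases towards it, and then applied the correspondence principle [6]. They also concluded that the electric solution loses its spherical symmetry.

In paper [7] the same authors gave a more general first-order solution, with free integration constants. Its horizon is found by extrapolating to the edge of the region where the expansion is valid. Later work on the $N=2$ effective action [8] is also of first order in the loop parameter.

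In this paper we remove the expansion. To our knowledge this is the first exact solution of the magnetic problem of [5, 7]. It confirms that the loop correction gives the magnetic black hole a nonzero minimal entropy, and it determines that entropy. It does not confirm the logarithm, the decrease of the coupling, or the claim about electric solutions.

We also prove an entropy bound that needs no symmetry. The known area–charge inequalities for stable horizons [9, 10] give nothing for a purely magnetic black hole when the gauge kinetic function can approach zero. This is the situation both at tree level and for $\Delta<0$, and our bound covers it.

In section 2 we fix the action. Section 3 contains the exact solutions. Section 4 is devoted to black holes without spherical symmetry, and section 5 to the correspondence principle.

## 2. Effective action with one-loop corrections

The action of [5] is

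$$
I=\frac1{16\pi}\int d^4x\sqrt{-g}\Big(R-\tfrac12(\partial\phi)^2-(\partial\sigma)^2-(\partial\gamma)^2-\tfrac14\sum_{I=1}^4 f_IF_{(I)}^2\Big), \tag{1}
$$

where $f_{1,3}=e^{-\phi\pm2\gamma}+\Delta$, $f_{2,4}=e^{-\phi\pm2\sigma}+\Delta$ and

$$
\Delta=-b\ln\big[e^{2\gamma}\,\eta(ie^{\gamma+\sigma})^4\,\eta(ie^{\gamma-\sigma})^4\big].
$$

The function $y\,\eta(iy)^4$ is invariant under $y\to1/y$ and is smaller than $ye^{-\pi y/3}<1/e$. Hence $\Delta$ is even in $\gamma$ and in $\sigma$, has the sign of $b$, and satisfies $|\Delta|>2|b|$. In [5] $b$ is negative. We allow both signs.

It is therefore consistent to set $\gamma=\sigma=0$, $F_{(1)}=F_{(3)}=\sqrt2F$ and $F_{(2)}=F_{(4)}=\sqrt2\tilde F$. All solutions of [5] lie in this sector, where $\Delta$ is constant. With $\phi=2\varphi$ the Lagrangian becomes

$$
R-2(\partial\varphi)^2-h\,(F^2+\tilde F^2),\qquad h=e^{-2\varphi}+\Delta . \tag{2}
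$$

The charges are $P=\frac1{4\pi}\oint F$ and $Q=\frac1{4\pi}\oint h*\tilde F$. We require the kinetic function $h$ to be positive on and outside the horizon. The loop parameter at infinity is

$$
\epsilon=\Delta e^{2\varphi_\infty}>-1 .
$$

We use the standard reduction [11]. A static spherical black hole has the metric

$$
ds^2=-e^{2U}dt^2+e^{-2U}\big[d\rho^2+(\rho^2-c^2)\,d\Omega^2\big],
$$

with the horizon at $\rho=c=2TS\ge0$. Let $d\tau=-d\rho/(\rho^2-c^2)$, with $\tau=0$ and $U=0$ at infinity. The field equations are

$$
\ddot U=e^{2U}V,\qquad \ddot\varphi=\tfrac12e^{2U}V'(\varphi),\qquad \dot U^2+\dot\varphi^2=c^2+e^{2U}V, \tag{3}
$$

where $V=P^2h+Q^2/h$. The third equation is a first integral of the other two. The mass is $M=-\dot U(0)$.

## 3. Black hole geometry to all orders in $\Delta$

### 3.1 Magnetic black holes

Let $Q=0$, $P\neq0$ and $c>0$. The coordinate $x=e^{-2c\tau}=(\rho-c)/(\rho+c)$ runs from $0$ at the horizon to $1$ at infinity. Write

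$$
e^{2U}=x\,e^{\nu(x)-\nu(1)},\qquad \varphi=\varphi_H-\tfrac12\psi(x).
$$

Regularity of the horizon means that $\nu$ and $\psi$ are smooth at $x=0$, and we normalize $\nu(0)=\psi(0)=0$. The horizon radius is $r_H=2c\,e^{\nu(1)/2}$, and

$$
ds^2=-x\,e^{\nu-\nu(1)}dt^2+r_H^2e^{-\nu}\Big[\frac{dx^2}{x(1-x)^4}+\frac{d\Omega^2}{(1-x)^2}\Big]. \tag{4}
$$

The thermodynamic quantities are

$$
S=\pi r_H^2,\qquad T=\frac{e^{-\nu(1)/2}}{4\pi r_H},\qquad M=\frac{r_H}{2}e^{-\nu(1)/2}\big(1+\nu'(1)\big). \tag{5}
$$

Introduce $D=x\,d/dx$ and the positive parameters

$$
\alpha=\frac{P^2e^{-2\varphi_H}}{r_H^2},\qquad \lambda=\frac{P^2h(\varphi_H)}{r_H^2}.
$$

The first two equations (3) become

$$
D^2\psi=2\alpha x\,e^{\nu+\psi},\qquad D^2\nu=2x\,e^{\nu}\big[\alpha(e^\psi-1)+\lambda\big]. \tag{6}
$$

The first integral reads

$$
(1+D\nu)^2+(D\psi)^2=1+4x\,e^\nu\big[\alpha(e^\psi-1)+\lambda\big]. \tag{7}
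$$

It holds at $x=0$, and hence everywhere.

For a regular function $u$ with $u(0)=0$, the equation $D^2u=xj$ is equivalent to

$$
u(x)=\int_0^x\ln(x/y)\,j(y)\,dy. \tag{8}
$$

Thus (6) is a Volterra system with an integrable kernel. Its regular solution is unique and depends continuously on $\alpha$ and $\lambda$.

**The series.** Put $\psi=\sum\psi_nx^n$ and $\nu=\sum\nu_nx^n$, and let $[\ \cdot\ ]_n$ denote the coefficient of $x^n$. Equations (6) give

$$
\psi_n=\frac{2\alpha}{n^2}\big[e^{\nu+\psi}\big]_{n-1},\qquad
\nu_n=\frac{2}{n^2}\Big[e^\nu\big(\alpha(e^\psi-1)+\lambda\big)\Big]_{n-1}, \tag{9}
$$

so that

$$
\psi=2\alpha x+\alpha(\alpha+\lambda)x^2+\dots,\qquad \nu=2\lambda x+(\alpha^2+\lambda^2)x^2+\dots
$$

By induction, *$\psi_n$ and $\nu_n$ are homogeneous polynomials of degree $n$ in $(\alpha,\lambda)$ with non-negative coefficients.* This positivity controls the whole solution.

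Two cases can be summed:

- For $\lambda=\alpha$, that is $\Delta=0$, one has $\psi=\nu=-\ln(1-2\alpha x)$. This is the solution of [2].
- For $\alpha=0$ one has $\psi=0$ and $\nu=-2\ln(1-\lambda x)$. This is the Reissner–Nordström solution.

Let $\alpha>0$ and $\lambda\ge0$, and write $\succeq$ for an inequality between all Taylor coefficients. From (9) we have $(1+\lambda/\alpha)\psi\succeq\nu$, so both series converge for $|x|<X$, where $X$ is the radius of convergence of $\psi$.

Both series are majorized by the first summed case, with $\alpha$ replaced by $\max(\alpha,\lambda)$. On the other hand, $D^2\nu\succeq2\lambda xe^\nu$ and $D^2(\nu+\psi)\succeq2\alpha xe^{\nu+\psi}$, which give

$$
\nu\succeq-2\ln(1-\lambda x),\qquad \nu+\psi\succeq-2\ln(1-\alpha x). \tag{10}
$$

Therefore

$$
\frac1{2\max(\alpha,\lambda)}\le X\le\frac1{\max(\alpha,\lambda)} . \tag{11}
$$

Moreover, $\psi\to\infty$ as $x\uparrow X$. Otherwise $\nu$ would also stay bounded, and the solution of (6) would continue analytically through $x=X$. This is forbidden by Pringsheim's theorem: a series with non-negative coefficients is singular at the positive end of its interval of convergence.

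The regular solution thus reaches $x=1$ if and only if $X>1$. Since $\psi$ increases with $x$, the function $h$ is positive outside the horizon if it is positive on it. We have shown:

*The static spherical magnetic black holes with a non-degenerate horizon are exactly the solutions (4), (9) with $\alpha,\lambda>0$ and $X>1$. For each of them the series converge on the whole exterior.*

### 3.2 Minimal entropy

Now fix $P$, $\varphi_\infty$ and $r_H$. Then $\lambda=\alpha+\beta$, where $\beta=\Delta P^2/r_H^2$ is given. The remaining parameter $\alpha$ must satisfy the boundary condition for the dilaton,

$$
\alpha\,e^{\psi(1)}=\frac{P^2e^{-2\varphi_\infty}}{r_H^2}. \tag{12}
$$

Consider the left side as a function of $\alpha$ with values in $[0,\infty]$. It is lower semicontinuous, because $\psi(1)$ is a sum of non-negative polynomials. It is continuous wherever the solution exists on $[0,1]$, by (8), and infinite elsewhere. Hence it is continuous. It increases strictly while it is finite, and by (11) it is infinite for $\alpha\ge1$.

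Let $\Delta\ge0$. If $\beta\ge1$, then $X<1$ and there is no black hole. If $\beta<1$, the solution with $\alpha=0$ exists on $[0,1]$, and the left side of (12) starts from zero. So (12) has exactly one root.

Let $\Delta<0$. Now $\alpha>|\beta|$, and the lower end of this range has $\lambda=0$. Denote the solution with $(\alpha,\lambda)=(1,0)$ by

$$
\psi_*(x)=2x+x^2+\tfrac89x^3+\tfrac{31}{36}x^4+\dots \tag{13}
$$

This series contains no parameters. By homogeneity the left side of (12) starts from $|\beta|e^{\psi_*(|\beta|)}$, while the right side equals $|\beta|/|\epsilon|$. There is a root, and only one, precisely when $\psi_*(|\beta|)<\ln(1/|\epsilon|)$.

We arrive at the main result of this section.

*For given $P$ and $\varphi_\infty$, a static spherical magnetic black hole with a non-degenerate horizon and entropy $S$ exists if and only if $S>S_0$, and it is then unique. Here*

$$
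S_0=\pi\Delta P^2\quad(\Delta\ge0),\qquad
S_0=\frac{\pi|\Delta|P^2}{x_\epsilon}\quad(\Delta<0), \tag{14}
$$

*where $x_\epsilon$ is the unique positive solution of $\psi_*(x_\epsilon)=\ln(1/|\epsilon|)$.*

For $\Delta<0$ the limiting solution has a regular metric, a finite dilaton and $T>0$. The family ends there because $h$ vanishes on the horizon.

As $\epsilon\uparrow0$, $x_\epsilon$ increases to the radius of convergence of (13), which we call $1/s_*$. Thus at weak coupling

$$
\frac{S_0}{\pi|\Delta|P^2}\to s_*,\qquad \frac54\le s_*\le\frac1{e-2}<1.4 , \tag{15}
$$

and no logarithm of $\Delta$ appears.

To prove the bounds on $s_*$, take $(\alpha,\lambda)=(1,0)$ and set $A=\nu+\psi$ and $z=e^{-\psi}\in(0,1]$. Equation (7) gives $(D\psi)^2\le4xe^A(1-z)$. For a positive function $y(\psi)$, the combination $\Xi=A-\ln y$ satisfies

$$
D^2\Xi=2xe^A\big[2-z-(\ln y)_\psi\big]-(\ln y)_{\psi\psi}(D\psi)^2 .
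$$

First choose $y=(e^z-1-z)/z^2$. It obeys $(2-z)y-y_\psi=1$. It is also a positive sum of exponentials of $\psi$, so $\ln y$ is convex. Hence

$$
D^2\Xi\le2xe^\Xi,\qquad e^{\Xi(0)}=\frac1{e-2}.
$$

Next choose $y=2+z$, for which $(\ln y)_{\psi\psi}=2z/(2+z)^2$. Then

$$
D^2\Xi\ge2xe^\Xi\Big[4-z(1-z)\frac{2-z}{2+z}\Big]\ge\frac{15}4\cdot2xe^\Xi,\qquad e^{\Xi(0)}=\frac13 .
$$

The equation $D^2\Xi=2kxe^\Xi$ has the regular solution $\Xi(0)-2\ln(1-ke^{\Xi(0)}x)$. The kernel in (8) is positive, so this solution bounds $\Xi$ from above in the first case and from below in the second. In both cases $\ln y$ is bounded, so $\Xi$ diverges exactly at $x=1/s_*$. This gives $e-2\le1/s_*\le4/5$.

### 3.3 Extremal magnetic, dyonic and electric black holes

By an extremal solution we mean a solution of (3) with $c=0$ and $h>0$ that exists for all $\tau\ge0$. This includes every spherical black hole with a degenerate horizon. We use the known first-order description by a function $W$ [12, 13]. The argument is given in full because the dilaton may run to infinity.

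For $c=0$ we have $\ddot U=\dot U^2+\dot\varphi^2>0$. If $\dot U$ ever became positive it would diverge at finite $\tau$. So $\dot U<0$ throughout, and $\int_0^\infty\dot\varphi^2d\tau\le M$. The function $W=d(e^{-U})/d\tau$ is positive and satisfies

$$
\dot W=-e^{-U}\dot\varphi^2=-e^U(V-W^2). \tag{16}
$$

Hence $W\le M$, $e^U\ge(1+M\tau)^{-1}$, and $\liminf_{\tau\to\infty}(V-W^2)=0$.

Suppose that $V$ is monotonic or has a single minimum. Two facts follow.

1. The dilaton never moves uphill in $V$. Otherwise, by (3), $|\dot\varphi|$ would keep increasing, contrary to $\int\dot\varphi^2d\tau<\infty$. So $\varphi$ is monotonic and $\dot\varphi\to0$.
2. The dilaton cannot tend to a finite value at which $V'\ne0$. Otherwise $|\ddot\varphi|\ge C(1+M\tau)^{-2}$ with a fixed sign. This gives $|\dot\varphi|\ge C'(1+M\tau)^{-1}$, which is not integrable.

In the magnetic case with $\Delta<0$, the dilaton must increase and is bounded by $e^{2\varphi}<1/|\Delta|$, while $V'\le-2|\Delta|P^2$. This contradicts the second fact. Thus *for $\Delta<0$ there is no extremal magnetic solution.*

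In all other cases $V$ decreases strictly towards a single point $\varphi_0$, finite or infinite, where it has the limit $V_0\ge0$. Then $\varphi\to\varphi_0$ and $W\to\sqrt{V_0}$. The radius of the spheres, $e^{-U}/\tau$, also tends to $\sqrt{V_0}$.

If $\varphi_\infty=\varphi_0$, the dilaton is constant. Otherwise we may reflect $\varphi$ and assume $\varphi_\infty>\varphi_0$. Equation (16) then becomes

$$
W'(\varphi)=\sqrt{V-W^2},\qquad W(\varphi_0)=\sqrt{V_0}. \tag{17}
$$

For two solutions of (17), $(W_1-W_2)^2$ is non-increasing in $\varphi$ and tends to zero at $\varphi_0$. So the solution is unique.

For existence, take $\varphi_n\downarrow\varphi_0$ and integrate $W'=\sqrt{\max(V-W^2,0)}$ upwards from $W(\varphi_n)=\sqrt{V(\varphi_n)}$. These solutions stay between $\sqrt{V_0}$ and $\sqrt V$. By the Arzelà–Ascoli theorem a subsequence converges to a solution of (17). The limit cannot touch $\sqrt V$, since at such a point $W'=0<(\sqrt V)'$, and $W$ would exceed $\sqrt V$ just to the left. Hence $W$ is smooth and $W'>0$.

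The flow $\dot U=-e^UW$, $\dot\varphi=-e^UW'$ now solves (3). It exists for all $\tau$, because $W'\le\sqrt{V-V_0}$ is bounded, and is $O(\varphi-\varphi_0)$ when $\varphi_0$ is finite.

Evaluating $V_0$, we conclude that *in each of the following cases there is exactly one extremal solution for every $\epsilon>-1$.*

| Charges | Condition | Limit of the dilaton | Entropy $\pi V_0$ |
|---|---|---|---|
| magnetic | $\Delta\ge0$ | $\varphi\to+\infty$ | $\pi\Delta P^2$ |
| dyonic | $\lvert Q/P\rvert>\Delta$ | $h\to\lvert Q/P\rvert$ | $2\pi\lvert PQ\rvert$ |
| dyonic | $\lvert Q/P\rvert\le\Delta$ | $\varphi\to+\infty$ | $\pi(\Delta P^2+Q^2/\Delta)$ |
| electric | any $\Delta$ | $\varphi\to-\infty$ | $0$ |

When the dilaton diverges, $\rho=0$ is a singular surface and the last column is one quarter of its limiting area.

The dyonic solution of [5] is the case $\varphi_\infty=\varphi_0$ of the second row. The last row shows that the electric solution remains spherically symmetric, in agreement with the first-order result of [4].

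For $\Delta>0$ the first row is the limit $S\downarrow S_0$ of the family of section 3.2. In this limit $\beta\uparrow1$, so $\nu(1)\to\infty$ by (10), and $c\to0$. The quantities $|\dot U|$ and $|\dot\varphi|$ are largest at $\tau=0$, where they are bounded by (3). Any limit of these solutions therefore exists for all $\tau$, and is the unique extremal one.

### 3.4 Minimal mass

By the first law $dM=T\,dS$ at fixed $P$ and $\varphi_\infty$ [14], the mass increases along the magnetic family. Its infimum $M_0$ is the mass of the limiting solution. We show that, *as $\epsilon\to0$ from either side,*

$$
M_0=\frac{|P|e^{-\varphi_\infty}}{\sqrt2}\Big[1+\frac\epsilon2\ln\frac1{|\epsilon|}+O(\epsilon)\Big]. \tag{18}
$$

Equations (3) are invariant under shifts of $\tau$, and under $U\to U+k$, $\tau\to e^{-k}\tau$, $c\to e^kc$. For a given sign of $\Delta$, the limiting solutions for all $\varphi_\infty$ are therefore pieces of one trajectory. For $\Delta<0$ this is the trajectory (13), and for $\Delta>0$ it is the flow of the function $W$. Along it define

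$$
m=-\dot U+\dot\varphi,\qquad n=-\dot U-\dot\varphi,\qquad a=P^2e^{2U-2\varphi},\qquad \varepsilon=\Delta e^{2\varphi}.
$$

The ratio $M_0/(|P|e^{-\varphi_\infty})$ is the value of $(m+n)/(2\sqrt a)$ at the point where $\varepsilon=\epsilon$. From (3),

$$
a(1+\varepsilon)=\tfrac12(m^2+n^2)-c^2,\qquad
\frac{dn}{dm}=\frac{\varepsilon}{2+\varepsilon},\qquad
\frac{d\ln|\varepsilon|}{d\ln m}=-\frac{m(m-n)}{a(2+\varepsilon)} .
$$

At the outer end of the trajectory $\varepsilon\to0$, while $a\to\infty$ and $m\to\infty$. The second equation gives $n/m\to0$, and the third becomes

$$
\frac{d\ln|\varepsilon|}{d\ln m}=-1+O\big(|\varepsilon|+|n|/m+m^{-2}\big).
$$

It follows that $\varepsilon=O(m^{-1/2})$ and $n=O(m^{1/2})$. The error term is then $O(m^{-1/2})$, so $m\varepsilon=C_0+O(m^{-1/2})$ with $C_0\ne0$.

Integrating the second equation gives $n=\frac12C_0\ln m+O(1)$, that is,

$$
\frac nm=\frac\varepsilon2\ln\frac1{|\varepsilon|}+O(\varepsilon).
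$$

Together with $a=\frac12m^2(1+O(\varepsilon))$, this proves (18).

The minimal mass is thus not differentiable at $\Delta=0$. No correction linear in $\Delta$, such as that of [5], can reproduce it.

## 4. Magnetic black holes without spherical symmetry

We now drop spherical symmetry and allow any number of moduli $\sigma^a$. The Lagrangian is

$$
R-2(\partial\varphi)^2-2G_{ab}(\sigma)\,\partial\sigma^a\!\cdot\partial\sigma^b-f(\varphi,\sigma)F^2,
$$

with $G_{ab}$ positive definite and $f_\varphi\equiv\partial f/\partial\varphi\le0$.

Consider a static, purely magnetic, asymptotically flat solution $ds^2=-N^2dt^2+g_{ij}dx^idx^j$, with $\varphi-\varphi_\infty=O(r^{-1})$ and $\nabla\varphi=O(r^{-2})$. We assume that the spatial slice is diffeomorphic to $\mathbb R^3$ minus a ball. We also assume that all fields are smooth up to the boundary $\mathcal H$, where $N=0$ and $\nabla N\neq0$.

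*Let $w(\varphi)$ be a smooth function with $0\le w'\le2$ and $w''\le0$. Suppose that*

$$
\omega\equiv f-\tfrac14w'f_\varphi\ge\mu\,e^{-w}
$$

*throughout the exterior, for a constant $\mu>0$. Then*

$$
\int_{\mathcal H}e^{w}\,dA\ge4\pi\mu P^2 . \tag{19}
$$

The case $w=0$ is the argument of Gibbons [9]. The use of the static equations on a stable minimal surface goes back to Galloway [15]. The new step is to minimize a dilaton-weighted area, whose minimizer need not be the horizon.

**Field equations.** Let $U=\ln N$, let $\Phi=(\varphi,\sigma^a)$, and let $B$ be the magnetic field, with $\nabla\cdot B=0$. On the slice,

$$
R_{ij}=\frac{\nabla_i\nabla_jN}{N}+2\,\partial_i\Phi\cdot\partial_j\Phi+f\,(B^2g_{ij}-2B_iB_j),\qquad R=2|\nabla\Phi|^2+2fB^2, \tag{20}
$$

and the dilaton equation gives

$$
\nabla^2w+\nabla U\cdot\nabla w=w''|\nabla\varphi|^2+\tfrac12w'f_\varphi B^2 . \tag{21}
$$

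Multiplying these equations by $N$ shows that $\nabla_i\nabla_jN=0$ and $\partial_nw=0$ on $\mathcal H$. In particular, $\mathcal H$ is totally geodesic.

**The minimizing surface.** The integral $\int e^wdA$ is the area in the metric $e^wg$. In this metric $\mathcal H$ is minimal and large spheres are mean-convex. By the standard existence and regularity theory (see, e.g., [16]), there is a smooth surface $\Sigma$ of least area among those enclosing $\mathcal H$. By the maximum principle it either coincides with $\mathcal H$ or is disjoint from it. It is connected, since one component already encloses $\mathcal H$ and the others could be discarded. Its magnetic flux is $4\pi P$.

Denote by $n$, $k_{ij}$, $H$, $K$ and $\bar\nabla$ the outer normal, second fundamental form, mean curvature, Gauss curvature and gradient of $\Sigma$ in the metric $g$. Write $w_{nn}=n^in^j\nabla_i\nabla_jw$. The first variation gives $H=-\partial_nw$. For a normal displacement $u\ge0$ the second variation [17] gives

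$$
\int_\Sigma e^w\Big(|\bar\nabla u|^2-\big(|k|^2+R_{nn}-w_{nn}\big)u^2\Big)\ge0 .
$$

Choosing $u=e^{-w/2}$, we obtain

$$
\int_\Sigma\Big(\tfrac14|\bar\nabla w|^2-|k|^2-R_{nn}+w_{nn}\Big)\ge0 . \tag{22}
$$

**The case $\Sigma\ne\mathcal H$.** The Gauss equation reads $-|k|^2-R_{nn}=2K-H^2-(R-R_{nn})$. Here $R-R_{nn}$ is the tangential trace of (20), so

$$
-|k|^2-R_{nn}=2K-H^2-\frac{\bar\nabla^2N}{N}-H\,\partial_nU-2|\bar\nabla\Phi|^2-2fB_n^2 .
$$

Using (21) and $\partial_nw=-H$, we also have

$$
w_{nn}=-\bar\nabla^2w+H^2+H\,\partial_nU-\bar\nabla U\cdot\bar\nabla w+w''|\nabla\varphi|^2+\tfrac12w'f_\varphi B^2 .
$$

The terms $H^2$ and $H\,\partial_nU$, which we could not estimate, cancel in the sum. Since $\int_\Sigma\bar\nabla^2N/N=\int_\Sigma|\bar\nabla U|^2$, inequality (22) becomes

$$
2\int_\Sigma K\ge\int_\Sigma\Big(\big|\bar\nabla(U+\tfrac12w)\big|^2+2|\bar\nabla\Phi|^2-\tfrac12|\bar\nabla w|^2-w''|\nabla\varphi|^2+2fB_n^2-\tfrac12w'f_\varphi B^2\Big).
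$$

We have $|\bar\nabla w|^2\le4|\bar\nabla\Phi|^2$, $w''\le0$ and $w'f_\varphi\le0$. The Gauss–Bonnet theorem therefore gives

$$
\int_\Sigma\omega B_n^2\le4\pi . \tag{23}
$$

**The case $\Sigma=\mathcal H$.** Now $k_{ij}=0$ and $-R_{nn}=K-|\nabla\Phi|^2-fB^2$. By l'Hôpital's rule $\nabla U\cdot\nabla w\to w_{nn}$ at the horizon, so (21) gives

$$
2w_{nn}=-\bar\nabla^2w+w''|\nabla\varphi|^2+\tfrac12w'f_\varphi B^2 .
$$

Substitution in (22) again yields (23).

In both cases the Cauchy–Schwarz inequality and the minimality of $\Sigma$ give

$$
(4\pi P)^2\le\int_\Sigma\omega B_n^2\int_\Sigma\omega^{-1}\le\frac{4\pi}{\mu}\int_\Sigma e^w\le\frac{4\pi}{\mu}\int_{\mathcal H}e^w .
$$

This proves (19).

**Threshold-corrected coupling.** Let $f=e^{-2\varphi}+\Delta(\sigma)>0$, with an arbitrary function $\Delta(\sigma)$. For $w=2\varphi$ we have $\omega=f+e^{-2\varphi}$, and the left side of (19) is the horizon area in the string metric $e^\phi g_{\mu\nu}$. Hence

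$$
\mathcal A_{\rm str}\ge4\pi P^2,\qquad\text{and}\qquad \mathcal A_{\rm str}\ge8\pi P^2\ \text{ if }\ \Delta\ge0 . \tag{24}
$$

The second bound is sharp: at tree level $\mathcal A_{\rm str}=4\pi P^2/\alpha$, and $\alpha\uparrow\frac12$ in the extremal limit.

Suppose now that $\Delta$ has a fixed sign and $|\Delta|\ge\Delta_0>0$, as in section 2. Then

$$
S\ge\pi\Delta_0P^2 . \tag{25}
$$

For $\Delta>0$ this is (19) with $w=0$. For $\Delta<0$ it follows from (24), because $f>0$ implies $e^{2\varphi}<1/\Delta_0$. By (14) the bound is sharp for positive $\Delta$. By (15), for negative $\Delta$ the constant $\pi$ cannot be increased by more than the factor $s_*<1.4$.

For spherical magnetic solutions the argument extends to the full action (1), with running moduli and unequal charges $P_I=\frac1{4\pi}\oint F_{(I)}/\sqrt2$, $I=1,3$. One minimizes over the symmetry spheres, and the integrand of (23) becomes a sum over the two gauge fields. Since $\frac12(e^{2\gamma}P_1^2+e^{-2\gamma}P_3^2)\ge|P_1P_3|$, the bounds (24) and (25) hold with $P^2$ replaced by $|P_1P_3|$.

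## 5. Exact magnetic black hole and the correspondence principle

The application of the correspondence principle in [5] requires the string coupling to decrease towards the horizon. In the exact solution

$$
e^{\phi}=e^{\phi_H}e^{-\psi(x)},
$$

and $\psi$ is an increasing function of $x$. The coupling is therefore largest on the horizon, for either sign of $\Delta$. For $\Delta<0$ it remains finite, but at the end of the family it reaches the large value $1/|\Delta|$.

The criterion of [6] is that the string-frame curvature at the horizon reaches the string scale. The string metric is $e^\phi$ times (4). Using the first terms of (9), its sectional curvatures at $x=0$ are

$$
K_{\rm sphere}=\frac{\alpha}{P^2},\qquad K_{\rm mixed}=-\frac{\alpha(1-\alpha-\lambda)}{2P^2},\qquad K_{tx}=\frac{\alpha(1+\alpha-2\lambda)}{P^2}.
$$

By (11), every black hole of the family has $\alpha<1$ and $\lambda<1$. All three curvatures are therefore smaller than $2/P^2$ in absolute value, whatever the threshold correction.

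Thus, when $|P|$ is large compared with the string length, the correspondence point is not reached in the heterotic frame. Inequality (24) shows that giving up spherical symmetry cannot shrink the horizon area to string size either. We make no statement about dual descriptions of the strongly coupled region.

## 6. Conclusions

We solved the spherical magnetic problem for the threshold-corrected action to all orders in $\Delta$. The black holes are the convergent series (9), and they form a single family above the minimal entropy (14). For the negative sign of $\Delta$ considered in [5], this family ends at nonzero temperature and there is no extremal solution. The minimal entropy has no logarithm of $\Delta$, whereas the minimal mass (18) has one.

In the dyonic and electric cases the extremal spherical solution exists and is unique for every admissible value of the dilaton at infinity.

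Without spherical symmetry we proved the weighted area–charge inequality (19). It gives a lower bound on the entropy for both signs of a moduli-dependent threshold. For $\Delta<0$ we have not shown that this bound can be raised to the spherical value (14).

These results are exact for the two-derivative actions stated above. Near the end of the magnetic family $|\Delta|e^\phi$ is of order one or larger at the horizon, and terms omitted from these actions may be important there in the full string theory.
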